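\documentclass[fleqn,a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}

\title[The finite Vorono\"\i\ cell in infinitely large quadrangulations]{A short proof of the law for the finite Vorono\"\i\ cell volume in infinitely large quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two vertices at distance $2s$ split a random planar quadrangulation into two Vorono\"\i\ cells. Guitter found that, in the limit of infinitely many faces, one cell stays finite, and he computed the large $s$ law of its volume divided by $s^4$. We give a short and complete proof of this result. It rests on an elementary closed formula for the discrete generating function with a different weight in each cell.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

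In \cite{G17b}, Guitter asked how two vertices at a prescribed distance share the volume of a very large random planar map. The maps are \emph{bi-pointed quadrangulations}: connected graphs drawn on the sphere, with $N$ faces of degree $4$ and two marked vertices at graph distance $2s$. Each marked vertex has a Vorono\"\i\ cell, which is roughly the region for which it is the nearer of the two. His answer is that, for $N\to\infty$, \emph{exactly one cell stays finite}, and that the volume of this cell, divided by $s^4$, has a limiting law at large $s$ \emph{with an explicit Laplace transform}. The situation is thus very different from that of two unconstrained vertices, where the fraction of the volume in one cell is uniform on $[0,1]$, as conjectured by Chapuy \cite{C19} and derived in \cite{G17a}.

The cell volumes are governed by a generating function $X_{s,t}(g,h)$ with one weight for each cell. Bouttier and Guitter \cite{BG08} computed it for $g=h$, and the case $g\neq h$ was left open in \cite{G17a}. The derivation in \cite{G17b} therefore takes a detour. It starts from a scaling function, found in \cite{G17a} by solving a non-linear partial differential equation and described by several pages of coefficients. This function is expanded at short distance, and the result is carried back to the discrete model through a ``scaling correspondence''. The latter is an exchange of limits, for which no uniform estimate is given.

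Our observation is that $X_{s,t}(g,h)$ \emph{has a simple closed form for all $g$ and $h$}. This is equation \eqref{eq:exact} below, and its proof takes half a page. The partial differential equation and its solution are then no longer needed. Nor is any exchange of limits: we send $N$ and then $s$ to infinity, each time by a Taylor expansion of an analytic function. The Laplace transform comes out as a one-line formula. We also prove for every fixed $s$ that exactly one cell stays finite, a property which the computation of \cite{G17b} addresses for $s\to\infty$.

The proof uses two results on maps, namely Miermont's bijection \cite{M09} and the enumeration of well-labelled trees by Bouttier, Di Francesco and Guitter \cite{BDG03}. The reduction to $X_{s,t}$, which we prove again, is due to \cite{BG08,G17a}. The idea of reading the law of the finite cell on the singularity in $g$ at fixed $h$ is that of \cite{G17b}. Among later works, Mourichoux \cite{Mo25} builds a continuous version of the bijection, and Sun \cite{S26} expresses a transform of the volumes of three or more cells through Green kernels. The operators used by Sun are continuous analogues of the linear recursion \eqref{eq:linear} below. We know of no earlier occurrence of \eqref{eq:exact}, and of no other derivation of the law of \cite{G17b}.

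Section~\ref{sec:cells} defines the cells and their generating function (Section~\ref{sec:gf}) and computes the latter (Section~\ref{sec:exact}). Section~\ref{sec:infinite} states the theorem and proves it. We let $N\to\infty$ (Section~\ref{sec:N}), show that one cell stays finite (Section~\ref{sec:half}), let $s\to\infty$ (Section~\ref{sec:s}) and evaluate the limit (Section~\ref{sec:explicit}). Section~\ref{sec:conclusion} contains closing remarks. Appendix~\ref{app} expands our formula to show that it is the one printed in \cite{G17b}.

\section{Counting bi-pointed maps by their cell volumes}
\label{sec:cells}

\subsection{From Vorono\"\i\ cells to Motzkin paths}
\label{sec:gf}

Fix $s\geq 1$. We use Miermont's bijection \cite{M09} with two sources and equal delays (see also \cite{BG08,G17a} for this case). It maps planar quadrangulations with $N$ faces and two marked vertices $v_1,v_2$ at distance $2s$ onto planar maps with $N$ edges, two distinguished faces $f_1,f_2$ and integer vertex labels such that:
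\begin{itemize}
\item labels vary by at most $1$ along each edge;
\item the smallest label around each of the two faces is $1$;
\item the smallest label on the unique cycle of the map is $s$.
\end{itemize}
As in \cite{G17b}, the Vorono\"\i\ cell of $v_i$ is the face $f_i$, and its \emph{volume} $n_i$ is half the degree of $f_i$. Thus $n_1$ and $n_2$ are positive multiples of $1/2$ with sum $N$. Let $F_s(g,h)$ be the generating function of these maps with weight $g^{n_1}h^{n_2}$, divided as usual by the number of automorphisms.

A two-face map is a cycle with one tree attached on each side of each of its vertices. Let $R_j(g)$ count rooted plane trees with weight $g$ per edge, root label $j$, and positive labels varying by at most $1$ along edges. For $0<g<1/12$, define $\alpha>0$ by
\begin{equation*}
g=\frac{\xi}{(\xi+3)^2}\ ,\qquad \xi=x+1+\frac1x\ ,\qquad x=e^{-\alpha}\ .
\end{equation*}
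The result of \cite{BDG03} is that, for $j\geq 0$,
\begin{equation}
R_j(g)=\frac{\xi+3}{\xi}\,r_j\ ,\qquad r_j=\frac{u_j\,u_{j+3}}{u_{j+1}\,u_{j+2}}\ ,\qquad u_j=\sinh\frac{j\alpha}{2}\ .
\label{eq:R}
\end{equation}
Throughout, \emph{a tilde indicates that $g$ and $h$ are exchanged}. We set
\begin{equation*}
w_{s,t}=\sqrt{gh}\,R_s(g)R_t(h)=\frac{r_s\,\tilde r_t}{(\xi\tilde\xi)^{1/2}}\ .
\end{equation*}

Consider labelled two-face maps whose smallest label on the cycle is $0$, and whose labels are larger than $-s$ around $f_1$ and larger than $-t$ around $f_2$. Orient the cycle with $f_1$ on its left. A cycle vertex with label $k$, together with its two trees and the next cycle edge, has weight $w_{s+k,t+k}$. Let then $X_{s,t}(g,h)$ count Motzkin paths (non-negative paths from $0$ to $0$ with steps $0,\pm1$) with this weight for each step starting at height $k$. A path is a sequence of arches, and an arch is either a level step, or an up step followed by a raised path and a down step. Hence
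\begin{equation}
\frac{1}{X_{s,t}}=1-w_{s,t}-w_{s,t}\,w_{s+1,t+1}\,X_{s+1,t+1}\ .
\label{eq:rec}
\end{equation}
This determines the $X_{s,t}$ order by order as power series in $\sqrt g$ and $\sqrt h$, with $X_{0,t}=X_{s,0}=1$. The series converge for $g,h\leq 1/12$, because all step weights are then at most $1/3$.

Our two-face maps are \emph{cyclic} sequences of arches, so they are counted by $\log X_{s,t}$. Write $\Delta_sf(s)=f(s)-f(s-1)$. Applying $\Delta_s\Delta_t$ keeps the maps whose smallest labels around $f_1$ and $f_2$ are exactly $1-s$ and $1-t$. Taking $t=s$ and adding $s$ to all labels gives
\begin{equation}
F_s(g,h)=\Delta_s\Delta_t\log X_{s,t}(g,h)\Big\vert_{t=s}\ .
\label{eq:F}
\end{equation}

\subsection{An exact expression for arbitrary weights}
\label{sec:exact}

For $0<g,h<1/12$, define $\lambda=e^{-\gamma}$ with $\gamma>0$, and then $\kappa$, by
\begin{equation}
\lambda+1+\frac1\lambda=(\xi\tilde\xi)^{1/2}\ ,\qquad
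\kappa=\frac{\xi\,C_3-C_1}{2}\ ,\quad\hbox{where}\ \ C_k=\coth\frac{k\gamma}{2}\ .
\label{eq:lambda}
\end{equation}
We claim that, for $s,t\geq1$,
\begin{equation}
\boxed{\ X_{s,t}=\frac{\lambda}{w_{s,t}}\,\frac{D_{s+1,t+1}}{D_{s,t}}\ ,\qquad
\begin{aligned}
D_{s,t}&=U_s\tilde U_t-\lambda\,U_{s+1}\tilde U_{t+1}\ ,\\
U_j&=\sinh\alpha\,\coth\frac{j\alpha}{2}+\kappa\ .
\end{aligned}\ }
\label{eq:exact}
\end{equation}
Since $\xi\geq3$ and $3C_3>C_1$, we have $\kappa>0$. The sequences $U_j$ and $\tilde U_j$ are thus positive and decreasing, and $D_{s,t}>0$.

As is classical for continued fractions, writing $X_{s,t}$ as such a ratio turns \eqref{eq:rec} into a linear recursion, namely
\begin{equation}
w_{s,t}\left(D_{s,t}+\lambda\,D_{s+1,t+1}+\lambda^2D_{s+2,t+2}\right)=\lambda\,D_{s+1,t+1}\ .
\label{eq:linear}
\end{equation}
The sum on the left telescopes. Since $1-\lambda^3=\lambda(1-\lambda)(\xi\tilde\xi)^{1/2}$, what we must check is
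\begin{equation}
r_s\tilde r_t\ \frac{U_s\tilde U_t-\lambda^3\,U_{s+3}\tilde U_{t+3}}{1-\lambda^3}
=\frac{U_{s+1}\tilde U_{t+1}-\lambda\,U_{s+2}\tilde U_{t+2}}{1-\lambda}\ .
\label{eq:key}
\end{equation}
Expand the two sides by means of the identity
\begin{equation*}
\frac{ab-\mu\,a'b'}{1-\mu}=\frac{a-\mu\,a'}{1-\mu}\cdot\frac{b-\mu\,b'}{1-\mu}-\frac{\mu}{(1-\mu)^2}\,(a-a')(b-b')\ ,
\end{equation*}
with $\mu=\lambda^3$ and $\mu=\lambda$ respectively. Our choice of $\lambda$ gives $\xi\tilde\xi\,\lambda^3/(1-\lambda^3)^2=\lambda/(1-\lambda)^2$. The two expansions therefore agree term by term as soon as we have the \emph{one-index} relations
\begin{equation}
\begin{split}
r_j\,(U_j-U_{j+3})&=\xi\,(U_{j+1}-U_{j+2})\ ,\\
r_j\,\frac{U_j-\lambda^3\,U_{j+3}}{1-\lambda^3}&=\frac{U_{j+1}-\lambda\,U_{j+2}}{1-\lambda}\ ,
\end{split}
\label{eq:one}
\end{equation}
whose tilded versions follow by symmetry.

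To prove \eqref{eq:one}, put $\pi_j=U_j-\kappa$. The addition formulas give $\pi_i\pm\pi_j=u_2u_{j\pm i}/(u_iu_j)$, as well as $u_{j+1}u_{j+2}-u_ju_{j+3}=u_1u_2$ and $\xi=u_3/u_1$. Hence
\begin{equation*}
\begin{split}
&\pi_{j+1}-\pi_{j+2}=1-r_j\ ,\qquad r_j\,(\pi_j-\pi_{j+3})=\xi\,(1-r_j)\ ,\\
&r_j\,(\pi_j+\pi_{j+3})=\pi_{j+1}+\pi_{j+2}\ .
\end{split}
\end{equation*}
The first relation in \eqref{eq:one} follows. In the second, use
\begin{equation*}
\frac{a-\lambda^ka'}{1-\lambda^k}=\frac{a+a'}{2}+C_k\,\frac{a-a'}{2}\ .
\end{equation*}
The difference of the two sides becomes $(1-r_j)\big(\tfrac12(\xi C_3-C_1)-\kappa\big)$, which vanishes by our choice of $\kappa$.

So the expression \eqref{eq:exact} solves \eqref{eq:rec}. It is also a convergent power series in $\sqrt g,\sqrt h$ near the origin. Indeed $x$, $\tilde x$ and $\lambda$ are such series without constant term, so that $xU_j$, $\tilde x\tilde U_j$ and $\lambda/w_{s,t}=(1+\lambda+\lambda^2)/(r_s\tilde r_t)$ are such series with constant term $1$. By uniqueness, \eqref{eq:exact} holds for small $g,h$, and by analyticity for all $0<g,h<1/12$. This proves the claim.

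For $h=g$ we have $\lambda=x$, $\kappa=\sinh\alpha$ and $U_j=2\sinh\alpha/(1-x^j)$, and we recover the formulas of \cite{BG08}:
\begin{equation}
X_{s,t}(g,g)=\frac{u_3\,u_{s+1}\,u_{t+1}\,u_{s+t+3}}{u_1\,u_{s+3}\,u_{t+3}\,u_{s+t+1}}\ ,\qquad
F_s(g,g)=\log\frac{u_{2s}^2\,u_{2s+3}}{u_{2s+2}^2\,u_{2s-1}}\ .
\label{eq:diag}
\end{equation}

\section{The finite cell of an infinitely large map}
\label{sec:infinite}

Let $\mathbb P_{N,s}$ be the law of a random bi-pointed quadrangulation with $N$ faces and $d(v_1,v_2)=2s$, each map being weighted by the inverse of its number of automorphisms.\footnote{The uniform law gives the same limits. A two-face map with a symmetry of order $k\geq2$ is determined by a path, decorated with trees, with $N/k$ edges in total. There are $O(N\,12^{N/2})$ such maps, which is negligible by \eqref{eq:transfer} and \eqref{eq:fs}.} We write $\partial=\partial_S+\partial_T$ and
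\begin{equation*}
\begin{split}
&\varphi(S)=\frac2S+\frac23\ ,\qquad \psi(T)=\sqrt2\,\coth\frac{T}{\sqrt2}+\frac43\ ,\\
&p(S)=2S^5+21S^4+105S^3+315S^2+630S+630\ .
\end{split}
\end{equation*}

\begin{theorem}
\leavevmode
\begin{enumerate}[\rm(i)]
\item For every $s\geq1$, the limits $\mathfrak p_s(n)=\lim_{N\to\infty}\mathbb P_{N,s}(n_2=n)$ exist, and $\sum_n\mathfrak p_s(n)=1/2$. Hence $\min(n_1,n_2)$ converges in law to a finite random variable $\nu_s$ with law $2\,\mathfrak p_s$.
\item As $s\to\infty$, $\nu_s/s^4$ converges in law to a finite random variable $V$. For $\sigma>0$ and $\tau=\sqrt3\,\sigma^{1/4}$,
\begin{equation}
E\big[e^{-\sigma V}\big]=\frac{1}{160\,\tau^3}\ \partial_S\partial_T\partial\left(\frac{(1-\partial)\big(p(S)\psi(T)-630\,\varphi(S)\big)}{(1-\partial)\big(\varphi(S)\psi(T)\big)}\right)\bigg\vert_{S=T=\tau}.
\label{eq:main}
\end{equation}
\end{enumerate}
\end{theorem}

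The law $2\,\mathfrak p_s$ is also that of the second cell volume conditioned to stay finite, which is how \cite{G17b} introduces it. By (i), the fraction $n_2/N$ tends in law to $0$ or $1$, each with probability $1/2$.

\subsection{The limit of infinite volume}
\label{sec:N}

We use the local variable
\begin{equation*}
\delta=\sqrt{1-12g}=\frac{\xi-3}{\xi+3}\ ,\qquad\hbox{for which}\quad \alpha^2=6\,\delta+3\,\delta^2+O(\delta^3)\ .
\end{equation*}
An even analytic function of $\alpha$ near $0$ is thus an analytic function of $\delta$. We need the following case of the transfer theorem \cite[Section VI.3]{FS09}. If $f(g)$ is analytic in $\mathbb C\setminus[1/12,\infty)$ and is, near $g=1/12$, an analytic function of $\delta$ \emph{without linear term}, then
\begin{equation}
[g^N]f=\frac{3}{4\sqrt\pi}\,\frac{12^N}{N^{5/2}}\,\Big([\delta^3]f+o(1)\Big)\ .
\label{eq:transfer}
\end{equation}
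These hypotheses hold for $R_j(g)$ and $\log X_{s,t}(g,g)$. Indeed, in the slit plane $\operatorname{Re}\delta>0$, so that $|1/\xi|<1/3$ and $x$ is analytic with $|x|<1$. The absence of linear term follows from \eqref{eq:R} and \eqref{eq:diag}, using $(\xi+3)/\xi=2/(1+\delta)$ and
\begin{equation}
\log u_j=\log\frac{j\alpha}{2}+\frac{j^2\alpha^2}{24}-\frac{j^4\alpha^4}{2880}+\frac{j^6\alpha^6}{181440}+O(\alpha^8)\ .
\label{eq:logu}
\end{equation}
The same expansion gives, with $m=2s+1$,
\begin{equation}
\mathfrak f_s:=[\delta^3]F_s(g,g)=[\delta^3]\left(-\frac{m\,\alpha^4}{60}+\frac{(2m^3+3m)\,\alpha^6}{1512}\right)=\frac{10m^3-6m}{35}\ .
\label{eq:fs}
\end{equation}
In particular $\mathfrak f_s>0$, and $\mathfrak f_s\sim16s^3/7$ at large $s$.

Now let $L(g,h)=\sum_nL_n(g)\,h^n$ be one of the series $\log X_{s,t}$ or $F_s$, with $s,t\geq1$. Its coefficients are non-negative. A map with $n_2=n$ has a cycle of length at most $2n$, so $g^nL_n(g)$ is a polynomial in $g$ and finitely many $R_j(g)$. Therefore $L_n$ has no linear term in $\delta$, and \eqref{eq:transfer} gives
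\begin{equation}
[g^{N-n}h^n]L=\frac{3}{4\sqrt\pi}\,\frac{12^N}{N^{5/2}}\,\big(\ell_n+o(1)\big)\ ,\qquad \ell_n=12^{-n}\,[\delta^3]L_n\ .
\label{eq:ln}
\end{equation}
Comparing with $[g^N]L(g,g)$, we see that $\ell_n\geq0$ and $\sum_n\ell_n\leq[\delta^3]L(g,g)$.

In \eqref{eq:exact}, the quantities $\xi$, $r_j$ and $U_j$ are even in $\alpha$. At $\alpha=0$ the product $\tilde xD_{s,t}$ is still positive, also when $h=0$. So $L$ is jointly analytic in $(\delta,\sqrt h)$ near each point with $\delta=0$ and $0\leq h<1/12$. For small $h$ we may then extract coefficients in either order, which gives
\begin{equation}
[\delta^1]L(g,h)=0\ ,\qquad [\delta^3]L(g,h)=\sum_n\ell_n\,(12h)^n\ .
\label{eq:Lh}
\end{equation}
Both identities extend to $0<h<1/12$ by analyticity. For $L=F_s$, we conclude that $\mathfrak p_s(n)=\ell_n/\mathfrak f_s$ exists and that
\begin{equation}
\sum_n\mathfrak p_s(n)\,(12h)^n=\frac{[\delta^3]F_s(g,h)}{\mathfrak f_s}\ ,\qquad 0<h<\frac1{12}\ .
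\label{eq:pgf}
\end{equation}

\subsection{Exactly one cell stays finite}
\label{sec:half}

The weight of the maps in which both cells become infinite is measured by
\begin{equation*}
\mathsf d(L)=[\delta^3]L(g,g)-\lim_{h\uparrow1/12}\,[\delta^3]\big(L(g,h)+L(h,g)\big)\ .
\end{equation*}
Since $X_{s,t}(h,g)=X_{t,s}(g,h)$, equations \eqref{eq:ln} and \eqref{eq:Lh} apply to both terms in the limit. The conditions $n_1\leq n$ and $n_2\leq n$ are incompatible once $N>2n$, and so
\begin{equation*}
0\leq\mathsf d(L)\leq[\delta^3]L(g,g)\ .
\end{equation*}
Fix $s,t\geq1$ and write $X_k=X_{s+k,t+k}$, $w_k=w_{s+k,t+k}$ and $d_k=\mathsf d(\log X_k)$. By \eqref{eq:diag}, $\log X_k(g,g)$ is a signed sum of four differences $\log u_{j+2}-\log u_j$ with $j=O(k)$. So \eqref{eq:logu} gives $d_k=O(k^5)$.

On series without linear term, the operation $[\delta^3]$ obeys the chain rule, like a first derivative. As $h\uparrow1/12$, the constant terms of $X_k(g,h)$ and $X_k(h,g)$ tend to that of $X_k(g,g)$ by monotone convergence, and likewise for $w_k$. Thus $\mathsf d$ obeys the chain rule as well, with coefficients evaluated at $g=h=1/12$. Moreover $\mathsf d(\log w_k)=0$, because $\log w_k$ is a function of $g$ plus a function of $h$. Applying $\mathsf d$ to \eqref{eq:rec}, we obtain
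\begin{equation*}
d_k=(w_kX_k)\,(w_{k+1}X_{k+1})\Big\vert_{g=h=1/12}\ d_{k+1}\ .
\end{equation*}
At $g=h=1/12$, equations \eqref{eq:R} and \eqref{eq:diag} give
\begin{equation*}
w_{s,t}X_{s,t}=\frac{s\,t\,(s+t+3)}{(s+2)(t+2)(s+t+1)}\ ,\qquad\hbox{so}\quad w_kX_k=1-\frac3k+O(k^{-2})\ .
\end{equation*}
Iterating, we find $d_0=O(k^{-6})\,d_k=O(1/k)$, that is, $d_0=0$. By \eqref{eq:F} and linearity, $\mathsf d(F_s)=0$. Since $F_s$ is symmetric in $g$ and $h$, this reads $\mathfrak f_s\big(1-2\sum_n\mathfrak p_s(n)\big)=0$, which proves (i).

\subsection{The limit of large distance}
\label{sec:s}

For $\tau>0$, put $\eta=1/s$ and $\epsilon=\eta\tau$, and choose $g$ and $h$ by
\begin{equation*}
\delta=\frac{A\,\epsilon^2}{6}\ ,\qquad\tilde\delta=\frac{\epsilon^2}{3}\ .
\end{equation*}
Then \eqref{eq:pgf} becomes, for large $s$,
\begin{equation}
E\left[\Big(1-\frac{\tau^4}{9s^4}\Big)^{\nu_s}\right]=\frac{432\,s^3}{\mathfrak f_s}\ \frac{K(\eta,\tau)}{\tau^6}\ ,\qquad K(\eta,\tau)=[A^3]\ s^3F_s(g,h)\ ,
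\label{eq:K}
\end{equation}
where $432\,s^3/\mathfrak f_s\to189$. We now read on \eqref{eq:exact} that \emph{$K$ extends analytically to a neighbourhood of $(0,\tau_0)$, for every $\tau_0\geq0$}.

The quantities $\alpha^2$, $\tilde\alpha^2$ and $\gamma^2$ are analytic in $(\delta,\tilde\delta)$ at the origin, with leading terms $6\delta$, $6\tilde\delta$ and $3(\delta+\tilde\delta)$. Hence $\alpha^2/\epsilon^2$, $\tilde\alpha^2/\epsilon^2$ and $\gamma/\epsilon$ are analytic in $(\epsilon,A)$ at the origin. At $\epsilon=0$ they equal $A$, $2$ and
\begin{equation*}
c=\sqrt{1+A/2}\ .
\end{equation*}
The ratios $\kappa/\epsilon$ and $\tilde\kappa/\epsilon$ are analytic too, since $2\kappa=(\xi-3)\,C_3+(3C_3-C_1)$, with $\xi-3=\alpha^2+O(\alpha^4)$ and $3C_3-C_1=4\gamma/3+O(\gamma^3)$.

Let the indices in $U$, $\tilde U$ and $D$ take arbitrary values $z_1/\eta$ and $z_2/\eta$. Call a function \emph{regular} if it is analytic in $(z_1,z_2,\eta,\tau,A)$ near $(1,1,0,\tau_0,0)$. Since $z\coth z$ is analytic in $z^2$ near $[0,\infty)$, the functions $U_{z_1/\eta}/\eta$ and $\tilde U_{z_2/\eta}/\eta$ are regular. At $\eta=0$ they equal $\tau\,\mathcal U(\tau z_1)$ and $\tau\,\tilde{\mathcal U}(\tau z_2)$, where
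\begin{equation}
\mathcal U(S)=\sqrt A\,\coth\frac{\sqrt A\,S}{2}+\frac{2+2A}{3c}\ ,\qquad
\tilde{\mathcal U}(T)=\sqrt2\,\coth\frac{T}{\sqrt2}+\frac{4+A}{3c}\ .
\label{eq:calU}
\end{equation}
For $\tau=0$ these values are to be read as $2/z_1$ and $2/z_2$.

A finite difference with step $\eta$ of a regular function, divided by $\eta$, is regular and reduces at $\eta=0$ to the corresponding derivative. So $D_{z_1/\eta,z_2/\eta}/\eta^3$ is regular, and at $\eta=0$ it equals $\tau^3\mathcal D(\tau z_1,\tau z_2)$, where
\begin{equation*}
\mathcal D(S,T)=(c-\partial)\big(\mathcal U(S)\,\tilde{\mathcal U}(T)\big)\ .
\end{equation*}
This value is positive at the base point (it is $8$ if $\tau_0=0$), so the logarithm is regular. Finally, $\Delta_s\Delta_t$ annihilates $\log(\lambda/w_{s,t})$, whence for $s\geq2$
\begin{equation*}
F_s=\Delta_s\Delta_t\big(\log D_{s+1,t+1}-\log D_{s,t}\big)\Big\vert_{t=s}\ .
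\end{equation*}
This is a third order finite difference of that logarithm. Therefore $s^3F_s$ is regular, $K$ is analytic as announced, and for $\tau>0$
\begin{equation*}
K(0,\tau)=\tau^3\,[A^3]\ \partial_S\partial_T\partial\,\log\mathcal D\,\Big\vert_{S=T=\tau}\ .
\end{equation*}

Given $\sigma>0$, apply \eqref{eq:K} at the point $\tau_s$ defined by $1-\tau_s^4/(9s^4)=e^{-\sigma/s^4}$. As $\tau_s\to\tau=\sqrt3\,\sigma^{1/4}$, we get
\begin{equation}
\lim_{s\to\infty}E\big[e^{-\sigma\nu_s/s^4}\big]=\frac{189\,K(0,\tau)}{\tau^6}
=\frac{189}{\tau^3}\,[A^3]\ \partial_S\partial_T\partial\,\log\mathcal D\,\Big\vert_{S=T=\tau}\ .
\label{eq:limit}
\end{equation}

The case $\tau_0=0$ shows that no mass is lost. Write $K=\sum_iK_i(\eta)\,\tau^i$ near the origin. By (i), the left side of \eqref{eq:K} tends to $1$ as $\tau\downarrow0$ at fixed $s$. So, for all large $s$, we have $K_i(1/s)=0$ for $i<6$ and $K_6(1/s)=\mathfrak f_s/(432s^3)$. Letting $s\to\infty$ gives $K(0,\tau)=\tau^6/189+O(\tau^7)$. The limit \eqref{eq:limit} thus tends to $1$ as $\sigma\downarrow0$. By the continuity theorem for Laplace transforms, $\nu_s/s^4$ converges in law to a finite variable $V$ whose transform is \eqref{eq:limit}.

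\subsection{The explicit Laplace transform}
\label{sec:explicit}

It remains to extract a Taylor coefficient. A factor depending on $S$ alone does not affect \eqref{eq:limit}, so we may replace $\mathcal D$ by
\begin{equation*}
e^{(1-c)S}\,\mathcal D=(1-\partial)\big(e^{(1-c)S}\,\mathcal U(S)\,\tilde{\mathcal U}(T)\big)\ .
\end{equation*}
Up to terms of order $A^4$, we have from \eqref{eq:calU}
\begin{equation*}
\begin{split}
e^{(1-c)S}&=1-\frac S4\,A+\frac{S^2+S}{32}\,A^2-\frac{S^3+3S^2+3S}{384}\,A^3\ ,\\
\mathcal U(S)&=\varphi(S)+\frac{S+3}{6}\,A-\Big(\frac{S^3}{360}+\frac5{48}\Big)A^2+\Big(\frac{S^5}{15120}+\frac7{192}\Big)A^3\ ,\\
\tilde{\mathcal U}(T)&=\psi(T)+\frac{A^2}{24}-\frac{A^3}{48}\ .
\end{split}
\end{equation*}
The product of the first two lines has no linear term in $A$, and its cubic coefficient is $p(S)/30240$. So $e^{(1-c)S}\mathcal D$ has no linear term either, and the cubic coefficient of its logarithm is the ratio of its cubic and constant coefficients:
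\begin{equation*}
[A^3]\log\big(e^{(1-c)S}\,\mathcal D\big)=\frac1{30240}\ \frac{(1-\partial)\big(p(S)\psi(T)-630\,\varphi(S)\big)}{(1-\partial)\big(\varphi(S)\psi(T)\big)}\ .
\end{equation*}
Since $189/30240=1/160$, equation \eqref{eq:limit} is \eqref{eq:main}. This completes the proof of the theorem.\qed

\section{Conclusion}
\label{sec:conclusion}

The law of the finite cell is explicit because the two-index recursion \eqref{eq:linear} splits into the one-index relations \eqref{eq:one}, one pair for each cell. The same splitting gives a short form of the scaling function $\mathcal F(S,a,b)$ of \cite{G17b}. This function is the limit of $\epsilon^{-3}F_{\lfloor S/\epsilon\rfloor}(g,h)$ for $\delta=a^2\epsilon^2/6$ and $\tilde\delta=b^2\epsilon^2/6$, with $a,b>0$. With now $c^2=(a^2+b^2)/2$, the argument of Section~\ref{sec:s} yields
\begin{equation*}
\begin{split}
\mathcal F(S,a,b)&=\partial_S\partial_T\partial\,\log\Big((c-\partial)\big(\mathcal U_a(S)\,\mathcal U_b(T)\big)\Big)\Big\vert_{T=S}\ ,\\
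\mathcal U_a(S)&=a\coth\frac{aS}2+\frac{a^2+2c^2}{3c}\ .
\end{split}
\end{equation*}

Like the computation of \cite{G17b}, our proof concerns quadrangulations. Guitter expects the same law, up to scale, for the other families of maps in the universality class of the Brownian map. We have not addressed that question.

\appendix
\section{Expanded form of the Laplace transform}
\label{app}

We carry out the differentiations in \eqref{eq:main} in order to compare it with \cite[Section 3.3]{G17b}. Call $Z$ the fraction being differentiated, and set
\begin{equation*}
q=S^2+3S+3\ ,\qquad v=\frac{36}{q}-4\ ,\qquad y=(4+3\sqrt2)\,e^{\sqrt2\,T}\ ,\qquad Y=y+\bar y\ ,
\end{equation*}
where a bar replaces $\sqrt2$ by $-\sqrt2$. Then $y\bar y=-2$, $Y''=2Y$, $Y'^2=2Y^2+16$ and
\begin{equation*}
\varphi-\varphi'=\frac{2q}{3S^2}\ ,\quad \frac{12\,\varphi}{\varphi-\varphi'}=8-v\ ,\quad -\frac{12\,\psi}{\psi'}=Y-8\ ,\quad -\frac8{\psi'}=3Y'-4Y-4\ .
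\end{equation*}
Multiplying the numerator and denominator of $Z$ by $-12/\big(\psi'(\varphi-\varphi')\big)$ gives
\begin{equation*}
\begin{split}
Z&=\frac{\frac{3S^2}{2q}\big((p-p')(Y-8)+12\,p\big)-945\,(3Y'-4Y-4)}{Y-v}\\
&=45\ \frac{k/q^2-63\,Y'}{Y-v}+\hbox{(a function of $S$)}\ .
\end{split}
\end{equation*}
The second line is obtained by replacing $Y$ by $v$ in the numerator, and
\begin{equation*}
k=4S^8+48S^7+252S^6+756S^5+1134S^4+4536S+6804\ .
\end{equation*}
Put $f=(k'q-2kq')/4$ and $d=4q-36$. Differentiating once in each variable, we get $\partial_S\partial_TZ=-180\,M/B^3$, with
\begin{equation*}
B=q\,Y+d\ ,\qquad M=Y'\big(f\,(Y+4)-9k'\big)+1134\,q'\big(q\,(Y^2+16)-d\,Y\big)\ .
\end{equation*}
Since $Y'=\sqrt2\,(y-\bar y)$, we have $M=M_0+M_1y+\bar M_1\bar y+M_2y^2+\bar M_2\bar y^2$, where
\begin{equation*}
\begin{split}
&M_0=13608\,qq'\ ,\qquad M_1=-1134\,q'd+\sqrt2\,(4f-9k')\ ,\\
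&M_2=1134\,qq'+\sqrt2\,f\ .
\end{split}
\end{equation*}
On the line $S=T=\tau$ the operator $\partial$ is the derivative in $\tau$, so that
\begin{equation}
E\big[e^{-\sigma V}\big]=\frac98\ \frac{3MB'-M'B}{\tau^3\,B^4}
=\frac98\ \frac{H_0+\sum_{m=1}^3\big(H_m\,y^m+\bar H_m\,\bar y^m\big)}{\big(q\,(4+y+\bar y)-36\big)^4}\ .
\label{eq:expanded}
\end{equation}
With the notation $\{G,J\}_j=3GJ'-G'J+j\sqrt2\,GJ$, the coefficients are
\begin{equation*}
\begin{split}
\tau^3H_0&=\{M_0,d\}_0-2\{M_1,q\}_{-4}-2\{\bar M_1,q\}_4\ ,\\
\tau^3H_1&=\{M_0,q\}_3+\{M_1,d\}_{-1}-2\{M_2,q\}_{-5}\ ,\\
\tau^3H_2&=\{M_1,q\}_2+\{M_2,d\}_{-2}\ ,\qquad \tau^3H_3=\{M_2,q\}_1\ .
\end{split}
\end{equation*}
Each $H_m$ is a polynomial $a_m(\tau)+\sqrt2\,b_m(\tau)$, with $b_0=0$ and the following coefficients.

\begin{center}
\small
\setlength{\arraycolsep}{3.5pt}
$\begin{array}{c|r|rr|rr|rr}
 & a_0 & a_1 & b_1 & a_2 & b_2 & a_3 & b_3\\ \hline
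1      & -2612736 & -1102248 & 1115856 & 0       & -27216 & 20412 & -13608\\
\tau   & -4136832 & 367416   & 738234  & -244944 & 54432  & 47628 & -28917\\
\tau^2 & -2612736 & 1000188  & 381024  & -326592 & 54432  & 51030 & -27216\\
\tau^3 & -556416  & 598752   & 130536  & -163296 & -16128 & 33264 & -14868\\
\tau^4 & 195840   & 173664   & 2448    & -46656  & -23040 & 14832 & -5256\\
\tau^5 & 176256   & 18468    & -11136  & -7776   & -8400  & 4698  & -1248\\
\tau^6 & 55296    & -2592    & -2520   & -576    & -1440  & 1008  & -180\\
\tau^7 & 8448     & -792     & -168    & 0       & -96    & 132   & -12\\
\tau^8 & 512      & -48      & 0       & 0       & 0      & 8     & 0
\end{array}$
\end{center}

\noindent
The formula of \cite{G17b} is written in the variable $r=\sigma^{1/4}=\tau/\sqrt3$. If we put
\begin{equation*}
\begin{split}
&Q(r)=\frac{q(\sqrt3\,r)}{3}=1+\sqrt3\,r+r^2\ ,\qquad P(r)=\frac{H_0(\sqrt3\,r)}{108}\ ,\\
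&P_m(r,\sqrt2)=\frac{(4+3\sqrt2)^m\,H_m(\sqrt3\,r)}{108}\ ,
\end{split}
\end{equation*}
then \eqref{eq:expanded} reads
\begin{equation*}
E\big[e^{-\sigma V}\big]=\frac32\ \frac{P(r)+\sum_{m=1}^3\big(P_m(r,\sqrt2)\,e^{m\sqrt6\,r}+P_m(r,-\sqrt2)\,e^{-m\sqrt6\,r}\big)}{\Big(Q(r)\big(4+(4+3\sqrt2)\,e^{\sqrt6\,r}+(4-3\sqrt2)\,e^{-\sqrt6\,r}\big)-12\Big)^4}\ .
\end{equation*}
Using $(4+3\sqrt2)^2=34+24\sqrt2$ and $(4+3\sqrt2)^3=280+198\sqrt2$, the table reproduces every coefficient of the polynomials $P$, $P_1$, $P_2$, $P_3$ listed there. For instance, its first row gives their constant terms $-96\cdot252$, $\ 126\,(168+85\sqrt2)$, $\ -504\,(24+17\sqrt2)$ and $126\,(24+17\sqrt2)$.

\end{document}
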